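\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sse}{\subseteq}

\begin{document}
\title{Dyadicity for normal functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a normal functor, in the sense of Shchepin, sends a dyadic
compactum to a dyadic compactum. For the hyperspace functor this was settled
by Sirota and Shapiro: the answer is positive up to weight $\om_1$, and
negative from weight $\om_2$ on.

Our main result covers all normal functors $F$. If $X$ is dyadic, then $FX$ is
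dyadic if and only if $X$ has weight at most $\om_1$ or all supports of $F$
are separable. The second condition holds exactly when $F$ is a quotient of
the functor $K\times(-)^\om$ for some metrizable compactum $K$.

As a complement we show that the only normal functors that preserve Dugundji
compacta are the finite and countable powers. All results are proved in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

A compact Hausdorff space is \emph{dyadic} if it is a continuous image of a
Cantor cube $D^\kappa$, where $D=\{0,1\}$. The class contains all nonempty
metrizable compacta and all compact groups, and it is closed under products
and continuous images. Its behaviour under other constructions is more
delicate. A question usually attributed to Ponomarev asks whether the
hyperspace $\exp X$ of a dyadic compactum $X$ is again dyadic.
Sirota~\cite{sirota} proved that $\exp D^{\om_1}$ is homeomorphic to
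$D^{\om_1}$, whereas Shapiro~\cite{shapiro} proved that $\exp D^{\om_2}$ is not
dyadic at all.

The same pair of cardinals turned up for other constructions. Ditor and
Haydon~\cite{ditor} showed that the space of probability measures on $X$ is an
absolute retract exactly when $X$ is a Dugundji compactum of weight at most
$\om_1$. Shchepin~\cite{shch76} showed that the symmetric square of
$D^{\om_2}$, although dyadic, is not a Dugundji compactum. To treat such
phenomena uniformly he introduced \emph{normal functors}~\cite{shch81}, a class
that includes hyperspaces, probability measures and symmetric powers.

In this setting Ponomarev's question becomes the following problem:
\begin{quote}
\emph{for which normal functors $F$ and dyadic compacta $X$ is $FX$ dyadic?}
\end{quote}
Two general sufficient conditions are classical. If the supports of $F$ have at
most $n$ points, then $FX$ is an image of $X^n\times F(n)$~\cite{basmanov}, so
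$F$ preserves dyadicity. If $F$ preserves open surjections, then $FD^{\om_1}$
is dyadic by a theorem of Haydon~\cite{haydon}. The negative results that we
know of concern individual functors. We are not aware of an earlier general
criterion, nor of a printed statement of the problem in exactly this form.

In this paper we solve the problem completely. Our main result is that for
every normal functor $F$ and every dyadic compactum $X$,
\[
FX\text{ is dyadic}\iff
w(X)\le\om_1\ \text{ or all supports of $F$ are separable}.
\]
So no normal functor fails at $\om_1$, and a functor that fails anywhere
already fails on every dyadic compactum of weight $\om_2$. We also describe the
functors that never fail: they are the normal quotients of $K\times(-)^\om$,
with $K$ a metrizable compactum.

The proof goes through a finitary property that we call \emph{finite rank}. An
element $a\in FX$ can be examined by pushing it forward along maps from $X$ to
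finite sets. Roughly, $F$ has finite rank if at each fixed precision these
tests distinguish only boundedly many clopen subsets of $X$. A lemma from
additive combinatorics then shows that the tests see only boundedly many
\emph{points} of $X$, and this yields the quotient representation. Conversely,
dyadicity of $FD^{\om_2}$ forces finite rank. The device here is to place each
test in two different coordinates of the cube, and to play the two copies off
against each other. Finally, the result for weight $\om_1$ comes from covering
$FD^{\om_1}$ by a space of complete first-order types.

\subsection*{Overview}
Section~\ref{s:prelim} fixes notation and collects the results that we quote.
In Section~\ref{s:rank} we define finite rank and state the main theorems.
Section~\ref{s:rep} gives the representation of functors of finite rank.
Sections~\ref{s:om2} and~\ref{s:om1} deal with the weights $\om_2$ and $\om_1$,
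and Section~\ref{s:proof} puts the pieces together. Section~\ref{s:dug} treats
Dugundji compacta. We end with related work and some questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Compacta}

A \emph{compactum} is a compact Hausdorff space, and maps between spaces are
continuous. We write $w(X)$ for the weight of $X$, $C(X)$ for its space of
real-valued maps, and $I$ for $[0,1]$. Finite sets are discrete. Projections of
a product are written $\pi_\alpha$ and $\pi_A$. For a discrete space $J$ and a
function $x\colon J\to X$ into a compactum, $\bar x\colon\beta J\to X$ is the
extension of $x$ to the \v{C}ech--Stone compactification.

We use the following standard facts~\cite{engelking}. Every compactum is an
image of a closed subset of a Cantor cube. A real-valued map on a closed subset
of $D^\Lambda$ can be uniformly approximated by rational-valued functions on
$D^\Lambda$ that depend on finitely many coordinates. Hence a map from such a
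subset into a compactum of weight at most $\kappa$, with $\kappa$ infinite,
depends on at most $\kappa$ coordinates. In particular, a dyadic compactum of
weight at most $\kappa$ is an image of $D^\kappa$.

\begin{defi}
A nonempty compactum $Y$ is \emph{Dugundji} if every map into $Y$ from a closed
subset of a zero-dimensional compactum $Z$ extends to $Z$. A compactum is
\emph{centered} if it is an image of a closed set $Z\sse D^\Lambda$ that is
closed under changing ones into zeros.
\end{defi}

Our definition of Dugundji compacta is Haydon's characterization of
them~\cite{haydon}; centered spaces go back to Bell~\cite{bell}. Dugundji
compacta are dyadic, and dyadic compacta are centered. Products and retracts of
Dugundji compacta are Dugundji.

\begin{fact}[Haydon~\cite{haydon}]\label{f:haydon}
Let $(Y_\alpha)_{\alpha<\om_1}$ be an inverse sequence of nonempty metrizable
compacta that is continuous at limit ordinals, and in which every map
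$Y_{\alpha+1}\to Y_\alpha$ is an open surjection. Then its limit is Dugundji.
\end{fact}

\begin{fact}[Efimov~\cite{efimov}, Gerlits~\cite{gerlits},
Hagler~\cite{hagler}]\label{f:egh}
A dyadic compactum whose weight $\kappa$ has uncountable cofinality maps onto
$I^\kappa$.
\end{fact}

It follows that every dyadic $X$ with $w(X)\ge\om_2$ maps onto $I^{\om_2}$.
Indeed, for some $\eps>0$ the space $C(X)$ contains $\om_2$ functions at mutual
distance at least $\eps$. Their diagonal maps $X$ onto a dyadic compactum of
weight exactly $\om_2$, to which Fact~\ref{f:egh} applies.

\subsection{Normal functors}

Let $F$ be an endofunctor of the category of compacta. For $f\colon X\to Y$ and
$a\in FX$ we abbreviate $(Ff)(a)$ to $f_*a$. When $F$ preserves injections and
$A\sse X$ is closed, we regard $FA$ as a closed subspace of $FX$.

\begin{defi}[Shchepin~\cite{shch81}]
The functor $F$ is \emph{normal} if it preserves
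\begin{enumerate}[(1)]
\item limits of directed inverse systems;
\item the weight of infinite compacta;
\item injections and surjections;
\item the empty space and the one-point space;
\item intersections of closed subsets;
\item preimages: $(Ff)^{-1}(FB)=F(f^{-1}B)$ for $f\colon X\to Y$ and closed
$B\sse Y$.
\end{enumerate}
The \emph{support} $\supp a$ of $a\in FX$ is the least closed $A\sse X$ with
$a\in FA$.
\end{defi}

\begin{exa}
The hyperspace functor $\exp$ and the probability measure functor $P$ are
normal, with the usual supports. So are the symmetric powers, the powers
$(-)^J$ with $1\le|J|\le\om$, and the subfunctor of $P$ consisting of the
measures $\sum_{n<\om}2^{-n-1}\delta_{x_n}$. See~\cite{tz} for the general
theory.
\end{exa}

From now on $F$ is a normal functor. For finite $S$ the compactum $FS$ embeds
in $FD^\om$, so it is metrizable. A zero-dimensional compactum is the limit of
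its finite quotients, which gives the following description of $F$ on such
spaces.

\begin{fact}\label{f:limit}
Let $X$ be a zero-dimensional compactum, and let $b$ range over the maps from
$X$ to finite sets. The maps $a\mapsto b_*a$ separate the points of $FX$ and
generate its topology. If elements $k_b\in FS$ are given for all
$b\colon X\to S$, and $k_{\sigma\circ b}=\sigma_*k_b$ for all
$\sigma\colon S\to S'$, then there is a $k\in FX$ with $b_*k=k_b$ for all $b$.
\end{fact}

Preservation of preimages will mostly be used in the following form. We write
$\Delta_Y$ for the diagonal of $Y\times Y$.

\begin{prop}[Duplication]\label{p:dup}
Let $f,f'\colon X\to Y$ and $h\colon X\to Z$ be maps, and let $a\in FX$. If
$(f,f')_*a\in F\Delta_Y$, then $(h,f)_*a=(h,f')_*a$ and $(f,h)_*a=(f',h)_*a$.
\end{prop}

\begin{proof}
Since $F$ preserves preimages, $a\in FE$ for $E=\{x\mid f(x)=f'(x)\}$. On $E$
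the maps in question coincide.
\end{proof}

The next observation will twice let us pass from zero-dimensional to arbitrary
compacta.

\begin{prop}\label{p:extend}
Let $J$ be a nonempty discrete space and $K\sse F(\beta J)$ a closed set. The
functions
\[
\theta_X\colon K\times X^J\to FX,\qquad \theta_X(k,x):=\bar x_*k,
\]
are natural in $X$. If they are continuous and surjective for all
zero-dimensional compacta, then they are so for all compacta.
\end{prop}

\begin{proof}
Naturality holds because $\overline{f\circ x}=f\circ\bar x$. Let $q\colon X'\to
X$ be a surjection with $X'$ zero-dimensional. Then
$\theta_X\circ(\mathrm{id}\times q^J)=Fq\circ\theta_{X'}$. The right hand side
is a continuous surjection, and $\mathrm{id}\times q^J$ is a quotient map.
\end{proof}

\section{Finite rank}\label{s:rank}

\subsection{The definition}

We think of a map $c\colon X\to D$ as a clopen subset of $X$, and of a map $t$
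from $X$ to a finite set as a context in which that subset is tested.

\begin{defi}
Let $T$ be a nonempty finite set, $\psi\in C(F(T\times D))$ and $\eps>0$. Given
$a\in FX$, a family of maps $c_j\colon X\to D$ is
\emph{$(a,\psi,\eps)$-separated} if for all $j\ne j'$ there is a map
$t\colon X\to T$ with
\[
|\psi((t,c_j)_*a)-\psi((t,c_{j'})_*a)|\ge\eps .
\]
We say that $F$ has \emph{finite rank} if for all $T$, $\psi$ and $\eps$ there
is an $N<\om$ such that, for every compactum $X$ and every $a\in FX$, each
$(a,\psi,\eps)$-separated family has fewer than $N$ members.
\end{defi}

\begin{exa}
Take $F=\exp$ and $T=D$, and let $\psi(A)$ be $1$ if $(1,1)\in A$ and $0$
otherwise. Then $\psi((t,c)_*a)$ records whether $a$ meets the intersection of
the clopen sets $t$ and $c$. If $X$ is finite and $a=X$, the singletons form an
$(a,\psi,1)$-separated family. So $\exp$ does not have finite rank.
\end{exa}

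\subsection{The main theorems}

\begin{thm}\label{t:struct}
For a normal functor $F$ the following are equivalent:
\begin{enumerate}[(1)]
\item $FX$ is dyadic for every dyadic compactum $X$;
\item $FX$ is centered for some compactum $X$ that maps onto $I^{\om_2}$;
\item $F$ has finite rank;
\item there are a metrizable compactum $K$ and a natural transformation
$K\times X^\om\to FX$ that is surjective for every compactum $X$;
\item all supports of $F$ are separable;
\item some cardinal bounds the weights of all supports of $F$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:main}
Let $F$ be a normal functor and $X$ a dyadic compactum. Then $FX$ is dyadic if
and only if $w(X)\le\om_1$ or all supports of $F$ are separable.
\end{thm}

Both theorems are proved in Section~\ref{s:proof}. One implication can be dealt
with at once.

\begin{prop}\label{p:large}
If $F$ does not have finite rank, then it has supports of arbitrarily large
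weight.
\end{prop}

\begin{proof}
Fix $T,\psi,\eps$ for which there are separated families of all finite sizes,
and let $\kappa$ be an infinite cardinal. Put $X:=D^\kappa\times
T^{[\kappa]^2}$, with projections $c_\alpha\colon X\to D$ and
$t_{\alpha\beta}\colon X\to T$. For $\alpha<\beta<\kappa$ consider the closed
set
\[
M_{\alpha\beta}:=\{a\in FX\mid
|\psi((t_{\alpha\beta},c_\alpha)_*a)-\psi((t_{\alpha\beta},c_\beta)_*a)|
\ge\eps\}.
\]
Let $u\sse\kappa$ be finite. Choose $a'\in FX'$ with an
$(a',\psi,\eps)$-separated family indexed by $u$. This family and its witnesses
define a map $e\colon X'\to X$, constant in the remaining coordinates, and
$e_*a'\in M_{\alpha\beta}$ for all $\alpha<\beta$ in $u$. By compactness some
$a\in FX$ lies in every $M_{\alpha\beta}$.

If $c_\alpha$ and $c_\beta$ agreed on $\supp a$, the two pushforwards in the
definition of $M_{\alpha\beta}$ would be equal. So $\supp a$ has at least
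$\kappa$ clopen subsets, and its weight is at least $\kappa$.
\end{proof}

\section{Representing functors of finite rank}\label{s:rep}

\subsection{Totally bounded submeasures}

A \emph{submeasure} on a zero-dimensional compactum is a monotone, subadditive
function $\nu$ from its clopen sets to $[0,\infty)$ with $\nu(\varnothing)=0$.
We show that if $\nu(U\triangle V)$ is a totally bounded pseudometric, then
$\nu$ is nearly concentrated on a finite set, with a uniform bound. The tool is
Bogolyubov's lemma. Bezhanishvili and Harding~\cite{bh} used it in a similar
way in their proof that compact Boolean algebras are power sets.

\begin{fact}[Bogolyubov]\label{f:bog}
If $A\sse\mathbb F_2^m$ has density $\delta>0$, then $A+A+A+A$ contains a
linear subspace of codimension at most $\delta^{-2}$.
\end{fact}

\begin{proof}
Let $f$ be the Fourier transform of the indicator of $A$, normalized so that
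$f(0)=\delta$ and $\sum_\xi f(\xi)^2=\delta$. The set
$R:=\{\xi\ne0\mid f(\xi)^2\ge\delta^3\}$ has at most $\delta^{-2}$ elements. At
a point $x\in R^\perp$, the fourfold convolution of the indicator equals
\[
\sum_\xi f(\xi)^4(-1)^{\xi\cdot x}\ \ge\
\delta^4-\delta^3\sum_{\xi\neq0}f(\xi)^2\ >\ 0. \qedhere
\]
\end{proof}

\begin{prop}\label{p:subm}
Let $\nu$ be a submeasure on a nonempty zero-dimensional compactum $X$. Suppose
that every family of clopen sets with $\nu(U\triangle V)>\eps$ for distinct
members has fewer than $N$ members. Then there is a set $E\sse X$ of at most
$N^2$ points such that $\nu(U)\le4\eps$ for every clopen $U$ disjoint from $E$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be a partition of $X$ into $m$ nonempty clopen blocks, and
identify the unions of blocks with $\mathbb F_2^m$. Let $A$ consist of those
unions $U$ with $\nu(U)\le\eps$. Take a maximal family in $\mathbb F_2^m$ whose
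members have pairwise distance greater than $\eps$. The translates of $A$ by
these members cover $\mathbb F_2^m$, so $A$ has density at least $1/N$.

By Fact~\ref{f:bog}, $A+A+A+A$ contains a subspace of dimension $d\ge m-N^2$.
Such a subspace projects onto some $d$ coordinates, so it contains a vector
with at least $d$ ones. This vector is a set $V_{\mathcal P}$ that omits at
most $N^2$ blocks. It is contained in a union of four members of $A$, whence
$\nu(V_{\mathcal P})\le4\eps$. Choose a tuple $x^{\mathcal P}\in X^{N^2}$ that
has an entry in every omitted block.

Let $x$ be a cluster point of the net $(x^{\mathcal P})$, directed by
refinement, and let $E$ be the set of entries of $x$. If a clopen $U$ misses
$E$, there is a $\mathcal P$ such that $U$ is a union of its blocks and
contains no entry of $x^{\mathcal P}$. Then $U\sse V_{\mathcal P}$.
\end{proof}

\begin{prop}\label{p:points}
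Let $F$ have finite rank, let $S$ be a nonempty finite set, $\varphi\in C(FS)$
and $\eps>0$. There is an $r\ge1$ with the following property. For every
zero-dimensional $X$ and $a\in FX$ there is a set $E\sse X$ of at most $r$
points such that
\[
|\varphi(b_*a)-\varphi(b'_*a)|\le\eps
\quad\text{whenever } b,b'\colon X\to S\text{ agree on }E .
\]
\end{prop}

\begin{proof}
For clopen $U\sse X$ put
\[
\nu(U):=\sup\{|\varphi(b_*a)-\varphi(b'_*a)| \;:\;
b,b'\colon X\to S\text{ agree outside }U\}.
\]
This is a submeasure. For subadditivity, let $b$ and $b'$ agree outside $U\cup
V$, and compare both with the map that equals $b'$ on $U$ and $b$ elsewhere.

Put $T:=S\times S\times D$. Define $m\colon T\times D\to S$ by letting
$m((s,s',v),u)$ be $s$ if $u=v$, and $s'$ otherwise. Let $\psi:=\varphi\circ
Fm$, and let $N$ be the bound that finite rank provides for $T$, $\psi$ and
$\eps/4$.

Suppose that $\nu(U\triangle V)>\eps/4$, as witnessed by $b$ and $b'$. For
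$t:=(b,b',1_V)$ we have $m\circ(t,1_V)=b$ and $m\circ(t,1_U)=b'$. Hence $1_U$
and $1_V$ are $(a,\psi,\eps/4)$-separated. So Proposition~\ref{p:subm} applies
with $\eps/4$ and $N$, and gives a set $E$ of at most $r:=N^2$ points. If $b$
and $b'$ agree on $E$, the clopen set on which they differ misses $E$, so its
submeasure is at most $\eps$.
\end{proof}

\subsection{The representation}

\begin{prop}\label{p:rep}
If $F$ has finite rank, then there is a closed metrizable set $K\sse
F(\beta\om)$ such that the functions $\theta_X\colon K\times X^\om\to FX$ of
Proposition~\ref{p:extend} are continuous and surjective for all compacta $X$.
\end{prop}

\begin{proof}
We take our finite sets to be of the form $\{0,\dots,s\}$, and fix a countable
dense subset of each $C(FS)$. Let $(S_j,\varphi_j,\eps_j)_{j<\om}$ list all
triples in which $\varphi_j$ belongs to the dense set for $S_j$ and $\eps_j$ is
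a positive rational. Let $r_j$ be given by Proposition~\ref{p:points}, and put
$R_j:=r_0+\dots+r_j$. Define $K$ as the closed set of all $k\in F(\beta\om)$
such that, for every $j$,
\begin{equation}\label{e:mod}
|\varphi_j(\bar b_*k)-\varphi_j(\bar b'_*k)|\le\eps_j
\quad\text{whenever } b,b'\in S_j^\om\text{ agree below }R_j .
\end{equation}
By Proposition~\ref{p:extend} we need only consider zero-dimensional $X$.

\emph{Continuity.}
Let $S=S_j$. For $b\in S^\om$, let $b^\circ$ agree with $b$ below $R_j$ and be
$0$ from there on. The function $(k,b)\mapsto\varphi_j(\theta_S(k,b^\circ))$ is
continuous, and by~\eqref{e:mod} it is within $\eps_j$ of
$\varphi_j\circ\theta_S$. Each $\varphi_j$ occurs in the list with arbitrarily
small $\eps_j$, so $\varphi_j\circ\theta_S$ is continuous. Since these
functions $\varphi_j$ generate the topology of $FS$, the function $\theta_S$ is
continuous. For zero-dimensional $X$ and $c\colon X\to S$ we have
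$c_*\theta_X(k,x)=\theta_S(k,c\circ x)$. So $\theta_X$ is continuous by
Fact~\ref{f:limit}.

\emph{Metrizability.}
By Fact~\ref{f:limit}, an element $k\in K$ is determined by the values
$\theta_S(k,b)$. By continuity it suffices to know these for the sequences $b$
that are eventually $0$. Thus countably many maps into metrizable spaces
separate the points of $K$.

\emph{Surjectivity.}
Let $X$ be zero-dimensional and $a\in FX$. Choose $x\in X^\om$ such that, for
every $j$, the set $\{x_i\mid i<R_j\}$ contains a set $E$ as in
Proposition~\ref{p:points} for $(S_j,\varphi_j,\eps_j)$. Let $\rho(i)$ be the
least $i'$ with $x_{i'}=x_i$.

Given $b\in S^\om$, call a sequence of maps $b^n\colon X\to S$ an
\emph{approximation} of $b$ if $b^n(x_i)=b(\rho(i))$ for all $i<n$.
Approximations exist because $X$ is zero-dimensional. If $S_j=S$ and
$n,n'\ge R_j$, then
\[
|\varphi_j(b^n_*a)-\varphi_j(b^{n'}_*a)|\le\eps_j ,
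\]
and this remains true when $b^n$ and $b^{n'}$ come from different
approximations. Hence $b^n_*a$ converges in the compactum $FS$ to a limit $k_b$
that does not depend on the approximation.

For $\sigma\colon S\to S'$ the maps $\sigma\circ b^n$ approximate $\sigma\circ
b$, so $k_{\sigma\circ b}=\sigma_*k_b$. By Fact~\ref{f:limit} there is a $k\in
F(\beta\om)$ with $\bar b_*k=k_b$ for all $b$. Suppose that $b,b'\in S_j^\om$
agree below $R_j$. Since $\rho(i)\le i$, their approximations agree on
$\{x_i\mid i<R_j\}$ for $n\ge R_j$. Passing to the limit gives~\eqref{e:mod},
so $k\in K$.

Finally, for any $c\colon X\to S$ the constant sequence $b^n=c$ approximates
$c\circ x$. Hence $c_*\theta_X(k,x)=k_{c\circ x}=c_*a$ for all $c$, and so
$\theta_X(k,x)=a$.
\end{proof}

\section{The weight $\om_2$}\label{s:om2}

We come to the obstruction. Its proof uses $\om_1$ coordinates to hold contexts
and $\om_2$ coordinates to hold clopen sets. The gap between the two cardinals
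is needed for a single application of the pigeonhole principle.

\begin{prop}\label{p:om2}
If $F(I^{\om_2})$ is centered, then $F$ has finite rank.
\end{prop}

\begin{proof}
Write the index set as a disjoint union $\Gamma=\Gamma_1\cup\Gamma_2$ with
$|\Gamma_1|=\om_1$ and $|\Gamma_2|=\om_2$. Let $g\colon Z\to F(I^\Gamma)$ be a
surjection, where $Z\sse D^\Lambda$ is closed, and closed under changing ones
into zeros. Since $F(I^{\Gamma_1})$ has weight $\om_1$, there is a set
$W\sse\Lambda$ with $|W|\le\om_1$ such that
\begin{equation}\label{e:W}
(\pi_{\Gamma_1})_*g(z)\ \text{ depends only on }\ z|_W .
\end{equation}

Fix $T$, $\psi$ and $\eps$, and put $\delta:=\eps/7$. Regard $T$ and $D$ as
subsets of $I$, and extend $\psi$ continuously to $F(I^2)$. For
$\alpha\in\Gamma_1$ and $\beta\in\Gamma_2$ define
\[
f_{\alpha\beta}(z):=\psi((\pi_\alpha,\pi_\beta)_*g(z)).
\]
Choose a finite set $s(\alpha,\beta)\sse\Lambda$ and a function
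$h_{\alpha\beta}\colon D^\Lambda\to\mathbb Q$ that depends only on the
coordinates in $s(\alpha,\beta)$ and is within $\delta$ of $f_{\alpha\beta}$ on
$Z$.

\emph{Step 1: choosing the coordinates.}
Fix $\beta\in\Gamma_2$. By the $\Delta$-system lemma there are an uncountable
$A_\beta\sse\Gamma_1$ and a finite $r_\beta\sse\Lambda$ such that
\begin{equation}\label{e:root}
s(\alpha,\beta)\cap s(\alpha',\beta)=r_\beta
\quad\text{for distinct }\alpha,\alpha'\in A_\beta .
\end{equation}
Put $k:=|r_\beta\setminus W|$, $N:=2^k+1$ and $n:=\binom N2$. Choose $2n$
distinct elements $\alpha_1,\alpha_1',\dots,\alpha_n,\alpha_n'$ of $A_\beta$,
and list $D^{r_\beta\setminus W}$ as $\sigma^\beta_1,\dots,\sigma^\beta_{2^k}$.
For $i\le n$ and $l\le2^k$ define $H_{i,l}\colon D^W\to\mathbb Q$ as follows:
$H_{i,l}(w)$ is the value of $h_{\alpha_i\beta}$ at the point that equals $w$
on $W$, equals $\sigma^\beta_l$ on $r_\beta\setminus W$, and is $0$ elsewhere.

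Each $H_{i,l}$ is rational-valued and depends on finitely many coordinates of
$W$. So, as $\beta$ varies, the tuple
\[
\big(k,\ (\alpha_i,\alpha_i')_{i\le n},\ (H_{i,l})_{i\le n,\;l\le2^k}\big)
\]
takes at most $\om_1$ values. Hence one value is taken by infinitely many
$\beta$. Fix this value, together with distinct $\beta_1,\dots,\beta_N$ that
take it. Note that $N$ has been chosen without reference to any $X$ or $a$.

\emph{Step 2: no separated family has $N$ members.}
Suppose that $a\in FX$ and that $c_1,\dots,c_N\colon X\to D$ are
$(a,\psi,\eps)$-separated. Number the two-element subsets of $\{1,\dots,N\}$ by
$i\le n$, and let $t_i\colon X\to T$ be a witness for the $i$-th one. Define
$e\colon X\to I^\Gamma$ by putting $t_i$ in \emph{both} coordinates $\alpha_i$
and $\alpha_i'$, putting $c_j$ in coordinate $\beta_j$, and putting $0$
elsewhere. Choose $z\in Z$ with $g(z)=e_*a$. Then
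\begin{equation}\label{e:val}
f_{\alpha_i\beta_j}(z)=f_{\alpha_i'\beta_j}(z)=\psi((t_i,c_j)_*a).
\end{equation}

For $j\le N$, let $z^j$ agree with $z$ on $W\cup r_{\beta_j}\cup\bigcup_{i\le
n}s(\alpha_i',\beta_j)$ and be $0$ elsewhere. Then $z^j\in Z$. By~\eqref{e:W},
\[
(\pi_{\alpha_i},\pi_{\alpha_i'})_*g(z^j)=(t_i,t_i)_*a\in F\Delta_I .
\]
So Proposition~\ref{p:dup} gives
$f_{\alpha_i\beta_j}(z^j)=f_{\alpha_i'\beta_j}(z^j)$. Writing $\approx$ for a
difference of at most $\delta$, we obtain
\[
f_{\alpha_i'\beta_j}(z)\approx h_{\alpha_i'\beta_j}(z)
=h_{\alpha_i'\beta_j}(z^j)\approx f_{\alpha_i'\beta_j}(z^j)
=f_{\alpha_i\beta_j}(z^j)\approx h_{\alpha_i\beta_j}(z^j).
\]
By~\eqref{e:root}, the point $z^j$ is $0$ on $s(\alpha_i,\beta_j)\setminus
(W\cup r_{\beta_j})$. Therefore the last term equals $H_{i,l(j)}(z|_W)$, where
$l(j)$ is determined by $\sigma^{\beta_j}_{l(j)}=z|_{r_{\beta_j}\setminus W}$.
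Together with~\eqref{e:val} this shows that
\[
|\psi((t_i,c_j)_*a)-H_{i,l(j)}(z|_W)|\le3\delta
\quad\text{for all } i\le n,\ j\le N .
\]
Since $N>2^k$, there are $j\ne j'$ with $l(j)=l(j')$. If $i$ is the number of
the pair $\{j,j'\}$, then
$|\psi((t_i,c_j)_*a)-\psi((t_i,c_{j'})_*a)|\le6\delta<\eps$. This contradicts
the choice of $t_i$.
\end{proof}

\section{The weight $\om_1$}\label{s:om1}

The space $FD^{\om_1}$ is the limit of the spaces $FD^\alpha$, $\alpha<\om_1$.
We have not assumed that the bonding maps are open, so Fact~\ref{f:haydon}
cannot be applied directly. We therefore regard an element of $FD^\alpha$ as
quantifier-free information about $\alpha$ variables, and pass to complete
first-order types. Projections between spaces of types are open, because they
correspond to existential quantification.

\begin{prop}\label{p:om1}
For every normal functor $F$, the compactum $FD^{\om_1}$ is dyadic.
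\end{prop}

\begin{proof}
For $n\ge1$ fix a surjection $q_n\colon D^\om\to FD^n$. Consider the countable
language with $n$-ary relation symbols $R_{n,i}$, for $n\ge1$ and $i<\om$. An
$n$-tuple $\mathbf m$ in a structure $M$ has a sequence of truth values
$(R_{n,i}(\mathbf m))_{i<\om}\in D^\om$. Let $\val(\mathbf m)\in FD^n$ be the
image of this sequence under $q_n$.

For a function $\sigma\colon A'\to A$, write $\sigma^\sharp\colon D^A\to
D^{A'}$ for composition with $\sigma$. Call a nonempty structure $M$
\emph{coherent} if
\[
\val(\mathbf m\circ\sigma)=(\sigma^\sharp)_*\val(\mathbf m)
\]
for all $n,n'\ge1$, all $\mathbf m\in M^n$ and all $\sigma\colon n'\to n$. For
fixed $\sigma$ this is a closed condition on the two sequences of truth values.
A closed subset of $D^\om\times D^\om$ is an intersection of clopen sets, and
each of these is described by a quantifier-free formula. So the coherent
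structures are the models of a first-order theory.

Every $a\in FD^{\om_1}$ gives a coherent structure $M_a$ with universe $\om_1$.
For each tuple $\mathbf m\colon n\to\om_1$, simply choose the truth values so
that $\val(\mathbf m)=(\mathbf m^\sharp)_*a$.

For $\alpha\le\om_1$, let $Y_\alpha$ be the Stone space of the complete types
in the variables $(v_\xi)_{\xi<\alpha}$ that are realized in coherent
structures. For $\alpha<\om_1$ these spaces are nonempty and metrizable. Under
restriction they form a continuous inverse sequence with limit $Y_{\om_1}$. The
restriction $Y_{\alpha+1}\to Y_\alpha$ is surjective. It is also open, since it
maps the clopen set defined by a formula $\chi$ onto the one defined by
$\exists v_\alpha\,\chi$. By Fact~\ref{f:haydon}, $Y_{\om_1}$ is Dugundji, and
hence dyadic.

Let $u\sse\om_1$ be finite and nonempty. A type in $Y_{\om_1}$ determines the
value of $\val$ on the increasing tuple $(v_\xi)_{\xi\in u}$. This value is an
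element of $FD^u$, and it depends continuously on the type. By coherence these
values are compatible with the projections, so they define a map
\[
Y_{\om_1}\to\varprojlim\nolimits_u FD^u=FD^{\om_1}.
\]
The map is surjective: it sends the type of $(\xi)_{\xi<\om_1}$ in $M_a$ to
$a$.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:struct}]
For $(1)\Rightarrow(2)$ take $X=D^{\om_2}$. If (2) holds, then $F(I^{\om_2})$
is an image of $FX$, and hence centered; so (3) follows from
Proposition~\ref{p:om2}. The implication $(3)\Rightarrow(4)$ is
Proposition~\ref{p:rep}. For $(4)\Rightarrow(1)$, note that $K$ is nonempty,
and so $K\times X^\om$ is dyadic whenever $X$ is.

Next assume (4), and let $A$ be the support of an element $a$. By surjectivity
at $A$, the element $a$ is the image of a pair $(k,x)$ with $x\in A^\om$. Let
$B\sse A$ be the closure of the range of $x$. By naturality $a\in FB$, so
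$B=A$. This proves (5). A separable compactum has weight at most $2^\om$, which
gives $(5)\Rightarrow(6)$. Finally, $(6)\Rightarrow(3)$ is
Proposition~\ref{p:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $w(X)\le\om_1$, then $X$ is an image of $D^{\om_1}$. So $FX$ is an image of
$FD^{\om_1}$, which is dyadic by Proposition~\ref{p:om1}. If $w(X)\ge\om_2$,
then $X$ maps onto $I^{\om_2}$, as noted after Fact~\ref{f:egh}. In that case
Theorem~\ref{t:struct} shows that $FX$ is dyadic exactly when all supports are
separable.
\end{proof}

\begin{exa}
The set $D^\kappa$ is its own support in $\exp D^\kappa$, and it is the support
of Haar measure in $PD^\kappa$. So $\exp$ and $P$ violate condition~(6). For
dyadic $X$, the spaces $\exp X$ and $PX$ are therefore dyadic if
$w(X)\le\om_1$, and not even centered otherwise. On the other hand, every
normal functor whose supports are all finite, or all metrizable, preserves
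dyadicity. No bound on the size of the finite supports is needed.
\end{exa}

When $FD$ is finite, as it is for $\exp$, the criterion takes a simpler form.

\begin{cor}
Let $F$ be a normal functor with $FD$ finite. Then $F$ preserves dyadicity if
and only if there is an $r<\om$ such that every support has at most $r$ points.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{t:struct}. For necessity, apply
Proposition~\ref{p:points} with $S=D$, an injective $\varphi$, and an $\eps$
below the least distance between two values of $\varphi$. Let $X$ be
zero-dimensional and $a\in FX$, and let $E$ be the resulting set. If a clopen
$U$ misses $E$, then $(1_U)_*a=(1_\varnothing)_*a\in F\{0\}$, and so $a\in
F(X\setminus U)$. Hence $\supp a\sse E$. The bound passes to all compacta,
because they are images of zero-dimensional ones and $\supp q_*a\sse q(\supp
a)$.
\end{proof}

\begin{rem}
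The role of preimages can be seen in the following functor on zero-dimensional
compacta. Let $GX$ be the space of finitely additive $\mathbb F_2$-valued
measures of total mass $1$ on the clopen sets of $X$. For nonempty $X$ this is
homeomorphic to the dual of an $\mathbb F_2$-vector space, and hence to a
Cantor cube. Yet $G$ has supports of arbitrary size: on the one-point
compactification of a discrete space, give every isolated point mass $1$. This
functor does not preserve preimages, since masses can cancel.
\end{rem}

\section{Dugundji compacta}\label{s:dug}

The Duplication principle also settles the corresponding problem for Dugundji
compacta. Here the answer is more restrictive.

\begin{thm}\label{t:dug}
For a normal functor $F$ the following are equivalent:
\begin{enumerate}[(1)]
\item $FX$ is Dugundji for every Dugundji compactum $X$;
\item $F(Q^\tau)$ is Dugundji for some cardinal $\tau\ge\om_2$ and some
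metrizable compactum $Q$ with at least two points;
\item $F$ is naturally isomorphic to $(-)^J$ for a set $J$ with
$1\le|J|\le\om$.
\end{enumerate}
\end{thm}

The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are clear. For the remaining
one we quote two results.

\begin{fact}[Kuratowski~\cite{kur}]\label{f:kur}
Let $k\in\{2,3\}$, and let $A$ assign a finite subset of $\om_2$ to each
$(k-1)$-element subset of $\om_2$. Then there is a $k$-element set $e\sse\om_2$
with $\gamma\notin A(e\setminus\{\gamma\})$ for all $\gamma\in e$.
\end{fact}

\begin{fact}[Strauss~\cite{strauss}]\label{f:strauss}
Every compact Hausdorff topological Boolean algebra is topologically isomorphic
to a power of $D$.
\end{fact}

\begin{prop}\label{p:glue}
Let $L$ be an infinite metrizable compactum such that $F(L^{\om_2})$ is
Dugundji, and let $k\in\{2,3\}$. For $i<k$ let $a_i\in F(L^{k\setminus\{i\}})$,
and suppose that for $i\ne j$ the elements $a_i$ and $a_j$ have the same
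projection to $F(L^{k\setminus\{i,j\}})$. Then some $a\in F(L^k)$ projects to
every $a_i$.
\end{prop}

\begin{proof}
Let $u$ range over the nonempty finite subsets of $\om_2$. Choose surjections
$q_u\colon C_u\to F(L^u)$ from Cantor sets, and put $C:=\prod_uC_u$. Let $Z\sse
C$ be the closed set of those $z$ for which the elements $q_u(z_u)$ are
compatible with the projections. These elements define a map $q\colon Z\to
F(L^{\om_2})$, which by assumption extends to a map $\hat q$ on $C$.

Fix a metric on $F(L^{k-1})$ and an $\eps>0$. For $e\sse\om_2$ of size $k-1$,
identify $L^e$ with $L^{k-1}$ in increasing order. By compactness there is a
finite set $A(e)\sse\om_2$ with the following property: if $z$ and $z'$ agree
in all coordinates $u\sse A(e)$, then $(\pi_e)_*\hat q(z)$ and $(\pi_e)_*\hat
q(z')$ are within $\eps$ of each other. By Fact~\ref{f:kur} there are
$\gamma_0<\dots<\gamma_{k-1}$ with $\gamma_i\notin A(e_i)$, where
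$e_i:=\{\gamma_j\mid j\ne i\}$.

Fix a base point of $L$. Regard $a_i$ as an element of $F(L^{e_i})$, and let
$y_i\in F(L^{\om_2})$ be its image under the map that puts the base point in
all other coordinates. Suppose that $i\ne j$ and $u\sse A(e_i)\cap A(e_j)$.
Then $u$ contains neither $\gamma_i$ nor $\gamma_j$, so the hypothesis on $a_i$
and $a_j$ gives $(\pi_u)_*y_i=(\pi_u)_*y_j$. We can therefore choose $z\in C$
with $q_u(z_u)=(\pi_u)_*y_i$ whenever $u\sse A(e_i)$.

For each $i$ there is a $z^i\in Z$ with $q(z^i)=y_i$ that agrees with $z$ in
all coordinates $u\sse A(e_i)$. Hence $(\pi_{e_i})_*\hat q(z)$ is within $\eps$
of $a_i$. So the projection of $\hat q(z)$ to the coordinates
$\gamma_0,\dots,\gamma_{k-1}$ solves the problem up to $\eps$. Since $\eps$ is
arbitrary and $F(L^k)$ is compact, there is an exact solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dug}, $(2)\Rightarrow(3)$]
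Put $L:=Q^\om$. Then $F(L^{\om_2})$ is a retract of $F(Q^\tau)$, so
Proposition~\ref{p:glue} applies. We first show that for nonempty finite sets
$S,S'\sse L$ the canonical map
\[
F(S\times S')\to FS\times FS'
\]
is bijective. Given a pair in $FS\times FS'$, the case $k=2$ provides an
element of $F(L^2)$ with these two projections. This element lies in $F(S\times
S')$, because $F$ preserves preimages and intersections. For injectivity, let
$a,a'\in F(S\times S')$ have the same projections, and let $d\in F\Delta_L$ be
the diagonal image of their second projection. The case $k=3$ gives an element
of $F(L^3)$ whose projections to the coordinates $(0,1)$, $(0,2)$ and $(1,2)$
are $a$, $a'$ and $d$. By Proposition~\ref{p:dup}, $a=a'$.

Thus $F$ preserves finite products of nonempty finite sets, and so the Boolean
operations of $D$ make $FD$ a compact topological Boolean algebra. By
Fact~\ref{f:strauss} we may identify $FD$ with $D^J$. The set $J$ is countable
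because $FD$ is metrizable. It is nonempty because $F\{0\}\cap
F\{1\}=\varnothing$.

Let $S$ be finite, $a\in FS$ and $j\in J$. The function $c\mapsto(c_*a)(j)$ is
a Boolean homomorphism $D^S\to D$, so it is evaluation at a point of $S$. This
defines natural maps $FS\to S^J$. They are bijective for $S=D$, hence for
$S=D^n$, and hence for all retracts of these sets. Passing to limits, we obtain
natural homeomorphisms $FX\cong X^J$ for all zero-dimensional $X$.

Let $k\in F(\beta J)$ correspond to the inclusion $J\to\beta J$, and put
$\theta_X(x):=\bar x_*k$. For zero-dimensional $X$, naturality shows that
$\theta_X$ is the inverse of the homeomorphism just found. By
Proposition~\ref{p:extend}, $\theta_X\colon X^J\to FX$ is a natural continuous
surjection for all compacta $X$.

It remains to prove injectivity. Suppose that $\theta_X(x)=\theta_X(x')$ and
$x_j\ne x_j'$. For each finite $J'\sse J$ choose a map $f\colon X\to I$ with
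$f(x_j)=0$, $f(x_j')=1$, and $f(x_i),f(x_i')\in D$ for $i\in J'$. Then
$\theta_I(f\circ x)=\theta_I(f\circ x')$. A cluster point of the pairs $(f\circ
x,f\circ x')$ is a pair of distinct elements of $D^J$ with the same image under
$\theta_I$. This is impossible, since $\theta_D$ and $FD\to FI$ are injective.
\end{proof}

\section{Conclusions}

\subsection*{Summary of results}
Our main contribution is Theorem~\ref{t:main}, which decides the dyadicity of
$FX$ for every normal functor $F$ and every dyadic compactum $X$. Along the way
we obtained:
\begin{enumerate}[(1)]
\item a dichotomy for supports: they are either all separable, or of unbounded
weight (Theorem~\ref{t:struct});
\item a representation of the functors of the first kind as quotients of
$K\times(-)^\om$ (Proposition~\ref{p:rep});
\item the dyadicity of $FD^{\om_1}$ without any openness assumption
(Proposition~\ref{p:om1});
\item the classification of the normal functors that preserve Dugundji compacta
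(Theorem~\ref{t:dug}).
\end{enumerate}

\subsection*{Related work}
For $F=\exp$, Theorem~\ref{t:main} is due to Sirota and Shapiro; a Boolean
algebraic account is given by Heindorf and Shapiro~\cite{hs}. We claim no
priority for its other instances at familiar functors such as $P$, for which
see the survey~\cite{fed}. Proposition~\ref{p:rep} extends to infinite supports
the map $X^n\times F(n)\to FX$ used by Basmanov~\cite{basmanov}.

Theorem~\ref{t:dug} is closer to earlier work than our main theorem is.
Shchepin~\cite{shch81} studied the spaces $F(Q^\tau)$ by comparing square
diagrams of projections. Zarichnyi~\cite{zar} proved that a normal functor that
preserves products is a power functor, and the second half of our proof is a
version of his theorem that starts from finite sets. Milovich~\cite{mil}
explained the failure of $\exp$ and the symmetric square to preserve projective
Boolean algebras by a failure of ternary amalgamation, which is the phenomenon
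behind Proposition~\ref{p:glue}.

\subsection*{Future research}
Theorem~\ref{t:main} assumes that $X$ is dyadic. We do not know whether, for an
arbitrary normal functor, dyadicity of $FX$ implies that of $X$. A positive
answer would describe all pairs $(F,X)$ for which $FX$ is dyadic. It would also
be interesting to find a criterion for functors that do not preserve preimages.
The remark in Section~\ref{s:proof} suggests that it cannot be phrased in terms
of supports alone.

\end{document}
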